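\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, total={5.7in, 8in}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Stable localized traveling waves\\ in the two-dimensional suspension bridge equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations have long suggested that the suspension bridge equation with exponential nonlinearity carries stable traveling waves that are localized in two directions. So far, stability in two dimensions has been established only for individual waves on a strip, with the aid of a computer. We prove that stable, exponentially localized waves exist on the whole plane. For every momentum above a sharp threshold, the minimizers of the energy form an orbitally stable set that is compact up to translation. The waves reach arbitrarily large amplitude, and their speeds form a set of density one at zero. On the line, and on strips with free or Neumann edges, we also prove uniqueness of the minimizer for large momentum. Hence every sufficiently small speed $c$ carries a single wave that is stable modulo translation. Its amplitude is of order $c^{-4}$ and its limiting shape is explicit. The analysis of slow waves rests on a quantitative comparison with a fourth-order obstacle problem. No computer assistance is used.
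\end{abstract}

\section{Introduction}

The aim of this paper is to prove that the suspension bridge equation
\begin{equation}\label{eq:wave}
\pa_t^2U=-\Delta^2U-e^U+1
\end{equation}
has stable localized traveling waves in two space dimensions. Here $U$ is the downward deflection of the deck. The model goes back to McKenna and Walter \cite{MW}, and the exponential restoring force was introduced by Chen and McKenna \cite{CM}. A traveling wave $U=u(x_1-ct,x_2)$ with speed $c>0$ has a profile that solves
\begin{equation}\label{eq:tw}
\Delta^2u+c^2\pa_{1}^2u+e^u-1=0 .
\end{equation}
Much of the interest in these waves comes from simulations in which they turn out to be remarkably stable, both in beams \cite{CMZ,CM} and in plates \cite{HM}.

In one dimension, homoclinic solutions of \eqref{eq:tw} were found for almost every $c\in(0,\sqrt2)$ in \cite{SB}, and for explicit intervals of speeds in \cite{BBLM,SW}. Their amplitude grows at least like $c^{-4}$ as $c\to0$ \cite{KS}. Less is known about stability. Benci and Fortunato \cite{BF} obtained stable sets of waves on the line by minimizing a penalized ratio of energy and momentum; see \cite{BFG} for a beam model with torsion. In that approach neither the momentum nor the speed is prescribed, and the sets are not shown to consist of a single wave. Stability of an individual wave was proven in \cite{NPM}, with computer assistance, at the speed $c=1.3$ considered in \cite{BHMP}. For power nonlinearities, which are homogeneous, we refer to \cite{Lev}.

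In two dimensions, van der Aalst, van den Berg and Lessard \cite{ABL} gave computer-assisted existence proofs for several periodic waves. They regarded localized waves on an unbounded domain as out of reach, and proposed stability as a further problem. Van der Aalst and Cadiot \cite{AC} then constructed three waves on infinite strips with Neumann edges and decided their orbital (in)stability, again by computer. We know of no stability result on the plane or on a strip with free edges. Even on the line, we know of no interval of speeds on which stable waves have been shown to exist.

To state our first result, we recall that on $X=H^2(\R^2)\times L^2(\R^2)$ the flow of \eqref{eq:wave} is global and conserves the energy and the momentum
\[
E(U,\pa_tU)=\int\tfrac12(\pa_tU)^2+\tfrac12(\Delta U)^2+e^U-1-U,\qquad
P(U,\pa_tU)=-\int\pa_tU\,\pa_1U .
\]
We set
\begin{equation}\label{eq:m}
m(p):=\inf\{E(z):P(z)=p\},\qquad \M_p:=\{z\in X:P(z)=p,\ E(z)=m(p)\}.
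\end{equation}
A set $\M\subset X$ is \emph{orbitally stable} if for every $\eta>0$ there is a $\delta>0$ such that every solution starting within distance $\delta$ of $\M$ stays within distance $\eta$ of $\M$ for all $t\in\R$. No symmetry is imposed on the perturbations.

\begin{theorem}\label{thm:plane}
Consider \eqref{eq:wave} on $\R^2$. There is a $p_*\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item[(a)] For $0<p<p_*$ the set $\M_p$ is empty. For every $p>p_*$ it is nonempty, compact up to translation, and orbitally stable.
\item[(b)] For $p>p_*$, every element of $\M_p$ has the form $(u,-c\,\pa_1u)$, where $u$ is a smooth, exponentially decaying solution of \eqref{eq:tw} and
\[
\frac67\,\frac{m(p)}{p}<c<\frac{m(p)}{p}.
\]
The ratio $m(p)/p$ is a decreasing bijection from $(p_*,\infty)$ onto $(0,\sqrt2)$.
\item[(c)] The set $\mathcal C$ of the speeds of these waves has density one at zero: the Lebesgue measure of $(0,c)\setminus\mathcal C$ is $o(c)$ as $c\to0$.
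\end{enumerate}
\end{theorem}

By (b), the set $\mathcal C$ meets every interval $(\frac67s,s)$ with $0<s<\sqrt2$. The stable family therefore extends from speeds above $1.2$, which is the range explored in \cite{ABL}, down to zero. Theorem~\ref{thm:more} describes the slow waves and covers dimension three as well.

A bridge has finite width, so we also consider the strip $\R\times(-L,L)$. On its edges we impose either the Neumann conditions $\pa_2U=\pa_2^3U=0$ of \cite{ABL,AC}, or the conditions for a free plate with Poisson ratio $\sigma\in[0,1)$,
\begin{equation}\label{eq:free}
\pa_2^2U+\sigma\pa_1^2U=0,\qquad \pa_2^3U+(2-\sigma)\pa_1^2\pa_2U=0 .
\end{equation}
The corresponding energy is given in Section~\ref{sec:setup}. We put $\sigma=0$ when there are no free edges, and write $k:=1-\sigma^2$ and $c_*:=\sqrt2\,k^{1/4}$. Let $T\approx4.4934$ be the first positive root of $\tan T=T$, and let
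\begin{equation}\label{eq:W}
W(x):=\frac{x^2-T^2}{2}+\frac{\cos x}{\cos T}-1\quad\text{for }|x|\le T,\qquad W(x):=0\quad\text{for }|x|>T .
\end{equation}

\begin{theorem}\label{thm:strip}
Consider \eqref{eq:wave} on the line, or on a strip of any width with free or Neumann edges.
\begin{enumerate}
\item[(a)] For every $s\in(0,c_*)$ there is a $p$ such that $\M_p$ is nonempty, compact up to translation and orbitally stable, and consists of exponentially decaying waves with speeds in $(\frac23s,s]$. On the line the same holds for every $p>0$, with speeds in $(0,\sqrt2)$.
\item[(b)] There is a $c_0>0$ such that for every $c\in(0,c_0)$ equation \eqref{eq:tw} has an exponentially decaying solution $u_c$ for which the translates of $(u_c,-c\,\pa_1u_c)$ make up all of $\M_p$, for some $p$. This single orbit is orbitally stable. After a translation, $u_c$ satisfies
\[
k^{-1}c^4\,u_c\bigl(\sqrt k\,x_1/c,\,x_2\bigr)\to W(x_1)\qquad\text{uniformly as }c\to0 .
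\]
\end{enumerate}
\end{theorem}

In particular $\min u_c\sim kW(0)c^{-4}$ with $W(0)\approx-15.70$, so the order of the lower bound in \cite{KS} is sharp. In a slow wave the cables are slack along a long lifted section, and they act as a rigid floor elsewhere. The same balance of bending, weight and inertia governs a traveling ruck in a rug, and the shape $W$ is known in that context \cite{VBA}.

We follow the scheme of Cazenave and Lions \cite{CL,Lions}, which has been used for many other traveling waves (e.g.~\cite{ChM}). It requires strict subadditivity of $m$. Multiplying a profile by a constant does not give this, because the potential grows linearly on one side and exponentially on the other. In the plane we dilate the transverse variable instead. On the line we use an exact formula for the interaction of two waves. Compactness by itself says little about which speeds occur or how many minimizers there are. For these questions we compare the problem at large momentum with a scale-invariant obstacle problem, with a polynomial error bound. This controls the second derivative of $m$, which leads to Theorem~\ref{thm:plane}(c). In one dimension the obstacle problem can be solved and its solution is nondegenerate, which leads to Theorem~\ref{thm:strip}(b).

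Some questions remain open. On the plane we prove stability of the set $\M_p$, and we do not know whether this set is a single orbit. We also do not know whether every $c\in(0,\sqrt2)$ is the speed of a stable wave, or whether $\M_{p_*}$ is empty.

Section~\ref{sec:setup} fixes the variational setting, and Section~\ref{sec:compact} deals with compactness. The estimates for large momentum are derived in Section~\ref{sec:bounds} and applied to strips in Section~\ref{sec:strip}. The theorems are proven in Section~\ref{sec:results}. Two auxiliary facts about \eqref{eq:tw} are left to the appendices.

\section{Setup and notation}\label{sec:setup}

The domain $\Omega$ is either $\R^d$ with $d\in\{1,2,3\}$, or a strip, in which case we set $d=1$. Translations, dilations and the symbol $|x|$ refer only to the $d$ unbounded variables. Thus on a strip $|x|=|x_1|$ and $u(x/\eps)=u(x_1/\eps,x_2)$. We write $\|\cdot\|$ for the $L^2$ norm and $\pa_{ij}=\pa_i\pa_j$. The letters $K$ and $\kappa$ denote positive constants that may change from line to line.

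Let $H=H^2(\Omega)$, with the constraint $\pa_2u=0$ on $\pa\Omega$ in the Neumann case, and let $X=H\times L^2(\Omega)$. With $V(s):=e^s-1-s$ we define
\begin{gather*}
a(u,\psi):=\int\sigma\,\Delta u\,\Delta\psi+(1-\sigma)\,D^2u:D^2\psi,\\
A(u):=a(u,u),\qquad B(u):=\|\pa_1u\|^2,\qquad C(u):=\int V(u).
\end{gather*}
On $\R^d$ we have $A(u)=\|\Delta u\|^2$, and on a strip
\begin{equation}\label{eq:Astrip}
A(u)=k\|\pa_{11}u\|^2+2(1-\sigma)\|\pa_{12}u\|^2+\|\pa_{22}u+\sigma\pa_{11}u\|^2 .
\end{equation}
For $z=(u,v)\in X$ we set $E(z)=\frac12\|v\|^2+\frac12A(u)+C(u)$ and $P(z)=-\int v\,\pa_1u$. We define $m$ and $\M_p$ by \eqref{eq:m}. Note that $E(z)\ge m(|P(z)|)$.

The potential has the elementary properties
\begin{gather}
V(s+t)=V(s)+V(t)+(e^s-1)(e^t-1),\label{eq:V1}\\
\tfrac13\min\{s^2,|s|\}\le V(s)\le sV'(s),\qquad s^2\le3(1+|s|)V(s),\label{eq:V2}\\
|s|-1\le V(s)\le|s|\qquad\text{for }s\le0 .\label{eq:V3}
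\end{gather}
Let $Q$ be a unit cube, or a section of the strip of unit length, and let $\E_Q=\int_Q|D^2u|^2+V(u)$. Since $\|u\|_{H^2(Q)}\le K(\|D^2u\|_{L^2(Q)}+\|u\|_{L^1(Q)})$, it follows from \eqref{eq:V2} that
\begin{equation}\label{eq:local}
\|u\|_{C^{1/2}(Q)}^2\le K\|u\|_{H^2(Q)}^2\le K(\E_Q+\E_Q^2).
\end{equation}
Summation over a tiling of $\Omega$ gives
\begin{equation}\label{eq:coercive}
\|z\|_X^2\le K\bigl(E(z)+E(z)^2\bigr).
\end{equation}
Furthermore, $V(s)\ge\frac12s^2e^{-|s|}$ and
\begin{equation}\label{eq:cstar}
c_*^2B(u)\le k\|\pa_{11}u\|^2+\|u\|^2\le A(u)+\|u\|^2,
\end{equation}
and therefore
\begin{equation}\label{eq:small}
E(z)\ge c_*\,e^{-\|u\|_\infty}|P(z)| .
\end{equation}

\begin{remark}
In \eqref{eq:wave} we interpret $\Delta^2$ as the self-adjoint operator associated with the form $a$ on $H$. This produces the boundary conditions stated in the introduction. The map $u\mapsto V(u)$ from $H$ to $L^2$ is smooth, and Lipschitz on bounded sets. Standard semigroup theory thus gives a unique local flow on $X$, which conserves $E$ and $P$. By \eqref{eq:coercive} the flow is global.
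\end{remark}

If $P(u,v)=p>0$, then
\[
E(u,v)=J_p(u)+\frac12\Bigl\|v+\frac{p}{B(u)}\pa_1u\Bigr\|^2,\qquad\text{where}\quad J_p(u):=\frac{p^2}{2B(u)}+\frac12A(u)+C(u).
\]
Hence $m(p)=\inf_{u\ne0}J_p(u)$. The elements of $\M_p$ are the pairs $(u,-c\,\pa_1u)$ in which $u$ minimizes $J_p$ and $c=p/B(u)$. We call $u$ a \emph{minimizer at $p$} and $c$ its \emph{speed}. A minimizer satisfies
\begin{equation}\label{eq:weak}
a(u,\psi)-c^2\int\pa_1u\,\pa_1\psi+\int(e^u-1)\psi=0\qquad\text{for all }\psi\in H .
\end{equation}
This is the weak form of \eqref{eq:tw}, so $u$ is smooth in $\Omega$. If $c<c_*$, then $u$ decays exponentially (Appendix~\ref{app:decay}). The inequality $m(q)\le J_q(u)$ reads
\begin{equation}\label{eq:touch}
m(q)\le m(p)+c\,(q-p)+\frac{(q-p)^2}{2B(u)} .
\end{equation}

\begin{remark}\label{rem:speed}
By \eqref{eq:touch}, if $m$ is differentiable at $p$, then all waves in $\M_p$ have the speed $m'(p)$. This covers all but countably many $p$, since $m$ is an infimum of affine functions of $p^2$, and so is concave in $p^2$.
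\end{remark}

We shall often use the scaling $u_t(x):=t^4u(x/t)$ and the exponent $\gamma:=\frac{d+4}{d+5}$. On $\R^d$ we have
\begin{equation}\label{eq:scaling}
J_{t^{d+5}p}(u_t)=t^{d+4}\bigl(J_p(u)+g(t)\bigr),\qquad g(t):=\int t^{-4}V(t^4u)-V(u).
\end{equation}
With $h(s):=sV'(s)-V(s)$, which is positive for $s\neq0$, we find
\begin{equation}\label{eq:g}
g'(1)=4\int h(u),\qquad g''(1)=\int16u^2e^u-20h(u).
\end{equation}

\section{Compactness of minimizing sequences}\label{sec:compact}

\subsection{A criterion for stability}

If $z_n\rightharpoonup z$ in $X$, then
\begin{equation}\label{eq:split}
E(z_n)=E(z)+E(z_n-z)+o(1),\qquad P(z_n)=P(z)+P(z_n-z)+o(1).
\end{equation}
For the quadratic terms this is clear. For $C$ it follows from \eqref{eq:V1}, because $e^{u_n-u}-1$ is bounded in $L^2$ and tends to zero locally uniformly.

\begin{lemma}\label{lem:basic}
The function $m$ is continuous and subadditive on $[0,\infty)$, and
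\begin{equation}\label{eq:mono}
m(p)\le m(q)\le(q/p)^2m(p)\qquad\text{for }0<p\le q .
\end{equation}
Moreover, $\liminf_{p\to0}m(p)/p\ge c_*$ and $m(p)\le Kp^\gamma$. On $\R^d$ we have $m(p)\le\sqrt2\,p$.
\end{lemma}

\begin{proof}
The formula for $J_p$ gives \eqref{eq:mono}. Take a nonzero $w\in C_c^\infty(\R^d)$ with $w\le0$. By \eqref{eq:V3} we have $J_{t^{d+5}}(w_t)\le Kt^{d+4}$ for all $t>0$, so $m(p)\le Kp^\gamma$. Continuity follows. Subadditivity follows by applying \eqref{eq:split} to sums of distant translates. The bound at $p=0$ follows from \eqref{eq:coercive} and \eqref{eq:small}.

On $\R^d$, let $u_n$ be the positive multiple of $w(x/n)\cos x_1$ with $B(u_n)=p/\sqrt2$. Then $\|u_n\|_\infty\to0$, and both $A(u_n)$ and $2C(u_n)$ tend to $p/\sqrt2$. Hence $J_p(u_n)\to\sqrt2\,p$.
\end{proof}

We call $(z_n)$ a \emph{minimizing sequence at $p$} if $P(z_n)\to p$ and $E(z_n)\to m(p)$.

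\begin{lemma}\label{lem:dichotomy}
Let $m(p)<c_*p$ and let $(z_n)$ be a minimizing sequence at $p$. After translating and passing to a subsequence, $z_n\rightharpoonup z\in\M_q$ for some $q\in(0,p]$ with $m(p)=m(q)+m(p-q)$. If $q=p$, the convergence is strong.
\end{lemma}

\begin{proof}
The sequence is bounded by \eqref{eq:coercive}, and $\liminf\|u_n\|_\infty>0$ by \eqref{eq:small}. We may thus assume that $z_n\rightharpoonup z\ne0$. With $q=P(z)$, \eqref{eq:split} gives
\[
m(p)=E(z)+\lim E(z_n-z)\ge E(z)+m(|p-q|).
\]
Since $E(z)>0$ and $m$ is nondecreasing, $q>0$. If $q\ge p$, then $E(z)\ge m(p)$, so $E(z_n-z)\to0$. In that case $z_n\to z$ by \eqref{eq:coercive}, and $q=p$. If $q<p$, subadditivity forces $E(z)=m(q)$ and $m(p)=m(q)+m(p-q)$.
\end{proof}

We say that $p$ is \emph{admissible} if $m(p)<c_*p$ and $m(p)<m(q)+m(p-q)$ for all $q\in(0,p)$.

\begin{lemma}\label{lem:stable}
Let $p$ be admissible. Then every minimizing sequence at $p$ has a subsequence that converges, after translation, to an element of $\M_p$. The set $\M_p$ is nonempty, compact up to translation, and orbitally stable.
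\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dichotomy}, only stability remains to be shown, and we argue as in \cite{CL}. Let $z_n(t)$ be solutions with $\operatorname{dist}(z_n(0),\M_p)\to0$, and let $t_n\in\R$ be arbitrary. By conservation of $E$ and $P$, the sequence $z_n(t_n)$ is minimizing. Hence its distance to $\M_p$ tends to zero.
\end{proof}

\subsection{Two and three dimensions}

\begin{lemma}\label{lem:plane}
Let $\Omega=\R^d$ with $d\in\{2,3\}$, and let $p_*:=\inf\{p:m(p)<\sqrt2\,p\}$. Then $0<p_*<\infty$, the set $\M_p$ is empty for $0<p<p_*$, and every $p>p_*$ is admissible. The ratio $m(p)/p$ is a decreasing bijection from $(p_*,\infty)$ onto $(0,\sqrt2)$. The speed of any minimizer satisfies $\gamma\,m(p)<cp<m(p)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:basic} gives $p_*<\infty$. To prove $p_*>0$ it suffices, by \eqref{eq:coercive}, to show that $E\ge\sqrt2P$ near the origin of $X$. Since $V(s)\ge s^2/2+s^3/6$ for all $s$,
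\[
E-\sqrt2P\ge\frac12D+\frac16\int u^3,\qquad D:=A(u)-2B(u)+\|u\|^2 .
\]
The symbol of $D$ is $(|\xi|^2-1)^2+2(|\xi|^2-\xi_1^2)$. It vanishes only at $\pm e_1$, where its Hessian is positive definite. Write $u=f+r$, where $f=\re(e^{ix_1}\psi)$ contains the frequencies within distance $\frac14$ of $\pm e_1$, and $\hat\psi$ is supported in $|\xi|\le\frac14$. Then $\|r\|^2+\|\nabla\psi\|^2\le KD$. No three frequencies of $f$ add up to zero, so $\int f^3=0$. The Gagliardo--Nirenberg inequality and $\|\nabla\psi\|\le\|\psi\|$ give $\|\psi\|_{L^4}^2\le K\|\psi\|\,\|\nabla\psi\|$. Consequently
\[
\Bigl|\int u^3\Bigr|\le3\|f\|_{L^4}^2\|r\|+\bigl(3\|f\|_\infty+\|r\|_\infty\bigr)\|r\|^2\le K\|u\|_{H^2}D,
\]
which proves that $p_*>0$.

Next, let $u^\theta$ be obtained from $u$ by replacing $x_2$ with $x_2/\theta$. Then
\begin{equation}\label{eq:transverse}
J_{\theta p}(u^\theta)=\theta\Bigl(J_p(u)-(1-\theta^{-2})\sum_{j\ne2}\|\pa_{2j}u\|^2-\tfrac12(1-\theta^{-4})\|\pa_{22}u\|^2\Bigr).
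\end{equation}
Hence $m(p)/p$ is nonincreasing. Suppose that $\M_p\ne\emptyset$ or that $m(p)<\sqrt2\,p$. In either case (by Lemma~\ref{lem:dichotomy} in the second) some minimizing sequence for $J_p$ has a nonzero weak limit. Along it $\|\pa_{22}u_n\|$ stays away from zero, so $m(\theta p)<\theta m(p)$ for all $\theta>1$. For $p<p_*$ this is impossible, and thus $\M_p=\emptyset$. It also follows that $m(p)/p$ decreases strictly on $(p_*,\infty)$, from $\sqrt2$ to $0$. For $p>p_*$ we therefore have $m(q)/q>m(p)/p$ for all $q<p$, and $p$ is admissible.

Finally, let $u$ be a minimizer at $p$. At $(p,1)$, the smooth function $(q,\theta)\mapsto J_q(u^\theta)$ has partial derivatives $c$ and $0$. The same holds for $(q,t)\mapsto J_q(u_t)$. Differentiating \eqref{eq:transverse} and \eqref{eq:scaling}, we obtain
\[
cp=m(p)-2\|\nabla\pa_2u\|^2,\qquad (d+5)\,cp=(d+4)\,m(p)+4\int h(u).
\]
These identities give the bounds on $c$.
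\end{proof}

\subsection{The line}

On the line there is no transverse variable. We show instead that two waves can always be placed so that their oscillating tails lower the energy. Oscillating tails are a familiar tool in fourth-order variational problems (e.g.~\cite{KV}). In our case \eqref{eq:V1} makes the interaction explicit.

\begin{lemma}\label{lem:line}
Let $\Omega=\R$. Then every $p>0$ is admissible, and every minimizer has speed $c<\sqrt2$.
\end{lemma}

\begin{proof}
\emph{Step 1: bounds on $m$ and $c$.} Fix a nonzero $\chi\in C_c^\infty(\R)$, and let
\[
u=\delta\,\chi(\delta^{3/2}x)\cos x-\tfrac14\delta^2\chi(\delta^{3/2}x)^2,\qquad v=-\sqrt2\,u'.
\]
As $\delta\to0$ we have $0<P=O(\delta^{1/2})$ and
\[
E-\sqrt2P=\int\frac{(u''+u)^2}2+\frac{u^3}6+\frac{u^4}{24}+O(|u|^5)
=\delta^{5/2}\Bigl(\frac1{32}-\frac1{16}+\frac1{64}+o(1)\Bigr)\int\chi^4<0 .
\]
Thus $m(q)<\sqrt2\,q$ for some arbitrarily small $q$, and then for all $q>0$ by Lemma~\ref{lem:basic}. For a minimizer at $p$, subadditivity and \eqref{eq:touch} give
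\[
m(p)\le m(p-t)+\sqrt2\,t\le m(p)+(\sqrt2-c)t+O(t^2)\qquad\text{as }t\downarrow0 .
\]
So $c\le\sqrt2$, and equality is excluded in Appendix~\ref{app:sonic}.

\emph{Step 2: tails.} Let $u$ be a minimizer. Since $c<\sqrt2$, the roots of $s^4+c^2s^2+1$ are $\pm\lambda$ and $\pm\bar\lambda$, where $\lambda=\alpha+i\omega$ with $\alpha,\omega>0$. The equation can be written as $u=-G*V(u)$, where $G(x)=\re(g_0e^{-\lambda|x|})$ and $g_0\ne0$. By the stable manifold theorem, $u$ decays at any exponential rate below $\alpha$. The convolution formula improves this to $|u|+|u'|\le Ke^{-\alpha|x|}$. It also shows that, for $x\ge0$,
\begin{equation}\label{eq:tail}
u(x)=-\re\bigl(g_0\Lambda(u)e^{-\lambda x}\bigr)+O\Bigl(\int_x^\infty e^{\alpha(t-x)}u(t)^2dt\Bigr),\qquad\Lambda(u):=\int e^{\lambda t}V(u(t))\,dt .
\end{equation}
We claim that $\Lambda(u)\ne0$. Otherwise the bounded function $M(x)=\sup_{t\ge x}e^{\alpha t}|u(t)|$ satisfies $M(x)\le Ke^{-\alpha x}M(x)^2$. Then $u$ vanishes for large $x$, and hence everywhere.

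\emph{Step 3: binding.} Suppose that $m(p)=m(q)+m(p-q)$ with $0<q<p$. We apply Lemma~\ref{lem:dichotomy} at $q$ and at $p-q$. This gives minimizers $u$ and $\tilde u$ at momenta $p_1\in(0,q]$ and $p_2\in(0,p-q]$ such that
\[
m(p)=m(p_1)+m(p_2)+m(q-p_1)+m(p-q-p_2).
\]
By subadditivity,
\begin{equation}\label{eq:equal}
m(p_1+p_2)=m(p_1)+m(p_2).
\end{equation}
The left side is at most $m(p_1+t)+m(p_2-t)$ for small $t$ of either sign. By \eqref{eq:touch}, the two minimizers therefore have the same speed $c$.

Let $S_c=\frac12A-\frac12c^2B+C$, so that $J_q=S_c+cq+(q-cB)^2/(2B)$ for every $q$. Consider $y_\tau=u(\cdot+\tau)+\tilde u$ for large $\tau$. By \eqref{eq:V1} and the equation for $u$,
\[
S_c(y_\tau)=S_c(u)+S_c(\tilde u)+I(\tau),\qquad I(\tau):=\int\bigl(e^{u(x+\tau)}-1\bigr)V(\tilde u(x))\,dx .
\]
Moreover $p_1+p_2-cB(y_\tau)=O(\tau e^{-\alpha\tau})$. By \eqref{eq:tail} and boundedness of $u$,
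\[
e^{u(x)}-1=-\re\bigl(g_0\Lambda(u)e^{-\lambda x}\bigr)+O(e^{-3\alpha x/2})\qquad\text{for all }x\in\R .
\]
Since $V(\tilde u)=O(e^{-2\alpha|x|})$, we may insert this into $I(\tau)$, and we arrive at
\[
J_{p_1+p_2}(y_\tau)=m(p_1)+m(p_2)-\re\bigl(g_0\,\Lambda(u)\,\Lambda(\tilde u(-\,\cdot))\,e^{-\lambda\tau}\bigr)+O(e^{-3\alpha\tau/2}).
\]
The coefficient of $e^{-\lambda\tau}$ is nonzero by Step 2, and $\omega\ne0$. For suitable large $\tau$ the right side is thus smaller than $m(p_1)+m(p_2)$, which contradicts \eqref{eq:equal}.
\end{proof}

\section{Bounds for slow waves}\label{sec:bounds}

We now let $p\to\infty$. In Sections~\ref{sec:limit}--\ref{sec:second} the domain is $\R^d$. We set
\begin{equation}\label{eq:rescale}
\eps=p^{-1/(d+5)},\qquad w(x)=\eps^4u(x/\eps),\qquad V_\eps(s)=\eps^4V(s/\eps^4),
\end{equation}
so that
\[
p^{-\gamma}J_p(u)=\frac1{2B(w)}+\frac12A(w)+\int V_\eps(w).
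\]
By convexity, $V_\eps\ge V$ for $\eps\le1$. As $\eps\to0$, the value $V_\eps(s)$ tends to $|s|$ for $s\le0$ and to $+\infty$ for $s>0$.

\subsection{The obstacle problem}\label{sec:limit}

On $\K:=\{w\in H^2\cap L^1:w\le0,\ w\ne0\}$ we define
\[
J^0_p(w):=\frac{p^2}{2B(w)}+\frac12A(w)+\|w\|_{L^1},\qquad\mu:=\inf_\K J_1^0,\qquad\beta:=\gamma\mu .
\]
The scaling $w\mapsto w_t$ shows that $\inf_\K J^0_p=\mu p^\gamma$. By \eqref{eq:V3} we have $m(p)\le\mu p^\gamma$, and in particular $\mu>0$. If $w$ minimizes $J_1^0$, then $p\mapsto J_p^0(w)$ touches $\mu p^\gamma$ from above at $p=1$, so $1/B(w)=\beta$.

\begin{lemma}\label{lem:obstacle}
Every minimizing sequence for $J_1^0$ has a subsequence that converges in $H^1$, after translation, to a minimizer. For $d=1$ we have $\beta^6=\frac53T^3$, and the minimizers are the translates of $\beta^{-4}W(\beta x)$.
\end{lemma}

\begin{proof}
A minimizing sequence $w_n$ is bounded in $H^2$ by \eqref{eq:V3} and \eqref{eq:coercive}. Also
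\[
\kappa\le B(w_n)^2\le A(w_n)\|w_n\|_{L^1}\|w_n\|_\infty .
\]
We may thus assume that $w_n\rightharpoonup w\in\K$. Let $\chi\in C_c^\infty$ equal $1$ near the origin, with $0\le\chi\le1$. Choose $R_n\to\infty$ so slowly that $f_n=\chi(x/R_n)w_n\to w$ in $H^1$, and let $r_n=w_n-f_n$. The $L^1$ norms of $f_n$ and $r_n$ add up to that of $w_n$, and
\[
A(w_n)\ge A(f_n)+A(r_n)-o(1),\qquad B(w_n)=B(f_n)+B(r_n)+o(1).
\]
With $\theta_n=B(f_n)/(B(f_n)+B(r_n))$, and the convention $J_0^0(0)=0$, we find
\begin{equation}\label{eq:theta}
\mu+o(1)\ge J^0_{\theta_n}(f_n)+J^0_{1-\theta_n}(r_n)\ge\mu\theta_n^\gamma+\mu(1-\theta_n)^\gamma .
\end{equation}
As $\liminf\theta_n>0$ and $\gamma<1$, it follows that $\theta_n\to1$ and $J^0_{1-\theta_n}(r_n)\to0$. Hence $r_n\to0$ in $H^2$, and $w$ is a minimizer by lower semicontinuity.

Now let $d=1$ and let $w$ be any minimizer. At the finite endpoints of a component $I$ of $\{w<0\}$ we have $w=w'=0$, so $w\mathbf 1_I\in\K$. Applying \eqref{eq:theta} to $w\mathbf 1_I$ and $w-w\mathbf 1_I$ shows that $I$ is the only component. Write $w(x)=\beta^{-4}y(\beta x)$. Taking variations gives $y''''+y''\le1$ in the sense of distributions, with equality where $y<0$. Thus $y''''$ is a measure and $y\in C^2(\R)$.

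On the interval $\{y<0\}$, the function $y-x^2/2$ is a combination of $1$, $x$, $\cos x$ and $\sin x$. This interval is therefore bounded, and we may take it to be $(-\tau,\tau)$. The conditions $y=y'=y''=0$ at $\pm\tau$ force $\tan\tau=\tau$, and show that $y$ is given by \eqref{eq:W} with $\tau$ in place of $T$. Direct integration yields
\[
B(y)=\tfrac53\tau^3,\qquad A(y)=\tau^3,\qquad-\textstyle\int y=\tfrac23\tau^3 .
\]
From $1/\beta=B(w)=\beta^{-7}B(y)$ we obtain $\beta^6=\frac53\tau^3$.

It remains to show that $\tau=T$. On $(0,T)$ we have $\sin x/x>\sin T/T=\cos T$, and $\cos T<0$. So $W'=x-\sin x/\cos T>0$ there. Hence $W<0$ on $(-T,T)$ and $W\in\K$. For $p=\frac53T^3$ this gives $\mu p^{5/6}\le J_p^0(W)=\frac65p$, that is, $\beta^6\le\frac53T^3$. Therefore $\tau=T$.
\end{proof}

\subsection{The truncation error}

The next lemma turns a profile of low energy into a competitor for the obstacle problem, at a polynomially small cost.

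\begin{lemma}\label{lem:trunc}
Let $p$ be large, let $J_p(u)\le2\mu p^\gamma$, and let $w$ be as in \eqref{eq:rescale}. Then $\|w\|_{H^2}\le K$ and $\sup u\le K|\log\eps|$. Moreover, there are a function $\tilde w\in\K$ and a set $S\subset\{w\le0\}$ with $|S|\le K\eps^{-7/4}$ such that $\|w-\tilde w\|\le K\eps^{1/4}$ and
\begin{equation}\label{eq:trunc}
J_1^0(\tilde w)+\int_{\R^d\setminus S}V_\eps(w)\le p^{-\gamma}J_p(u)+K\eps^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
The $H^2$ bound follows from $V_\eps\ge V$ and \eqref{eq:coercive}. Suppose that $M=\sup u\ge1$. By \eqref{eq:local} we have $w/\eps^4\ge M-1$ on a ball of radius $\kappa\eps^8$. Hence $\eps^{4+8d}V(M-1)\le K$, and $M\le K|\log\eps|$. In particular $w\le\eps^3$.

By the first inequality in \eqref{eq:local}, the set $\{|w|\ge\eps^{1/2}\}$ meets at most $K\eps^{-1}$ cubes of a unit tiling. Let $\chi$ be the indicator function of its $2\eps^{-1/4}$-neighborhood, mollified at scale $\eps^{-1/4}$. Then $\chi=1$ on this set, and
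\[
0\le\chi\le1,\qquad|\nabla\chi|+|D^2\chi|\le K\eps^{1/4},\qquad|\supp\chi|\le K\eps^{-1-d/4}\le K\eps^{-7/4}.
\]
We take $\tilde w=\chi(w-\eps^3)\le0$ and $S=\supp\chi\cap\{w\le0\}$. We have $\|\eps^3\chi\|_{H^2}\le K\eps^2$, and \eqref{eq:V2} gives
\[
\|(1-\chi)w\|^2\le3(\eps^4+\eps^{1/2})\int V_\eps(w)\le K\eps^{1/2}.
\]
Hence $\|w-\tilde w\|\le K\eps^{1/4}$. The product rule gives $A(\tilde w)\le A(w)+K\eps^{1/4}$. Furthermore,
\[
|B(w)-B(\tilde w)|\le\|w-\tilde w\|\,\|\pa_{11}(w+\tilde w)\|\le K\eps^{1/4},
\]
while $B(w)\ge1/(4\mu)$. Finally, \eqref{eq:V3} gives $\|\tilde w\|_{L^1}\le\int_SV_\eps(w)+2\eps^3|\supp\chi|$. Together these estimates prove \eqref{eq:trunc}.
\end{proof}

\begin{lemma}\label{lem:limit}
On $\R^d$ we have $m(p)=(\mu+o(1))p^\gamma$ as $p\to\infty$. Suppose that $p_n\to\infty$ and $J_{p_n}(u_n)\le(\mu+o(1))p_n^\gamma$. Then $p_n/B(u_n)=(\beta+o(1))\eps_n$. After translation, a subsequence of $w_n$ converges in $H^1\cap L^\infty$ to a minimizer of $J_1^0$.
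\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:trunc} and $m(p)\le\mu p^\gamma$. By \eqref{eq:trunc}, the sequence $\tilde w_n$ is minimizing for $J_1^0$. Lemma~\ref{lem:obstacle} then gives convergence of $w_n$ in $L^2$, and interpolation with the $H^2$ bound gives it in $H^1\cap L^\infty$. Lastly, $p_n/B(u_n)=\eps_n/B(w_n)$, and $B=1/\beta$ for every possible limit.
\end{proof}

\subsection{The second derivative of $m$}\label{sec:second}

A corner in the graph of $m$ may correspond to an interval of speeds that the minimizers skip. We now bound the total size of these corners.

\begin{lemma}\label{lem:density}
Let $\Omega=\R^d$, and let $\mathcal C$ be the set of speeds of the minimizers at admissible momenta. Then $|(0,c)\setminus\mathcal C|=o(c)$ as $c\to0$.
\end{lemma}

\begin{proof}
All large $p$ are admissible by Section~\ref{sec:compact}. Let $u$ be a minimizer at such a $p$. By \eqref{eq:trunc} we have $\int_{\R^d\setminus S}V_\eps(w)\le K\eps^{1/4}$. The function $h(s)+s^2e^s$ is bounded for $s\le0$, and it is at most $K(1+\max\{s,0\}^2)V(s)$ for all $s$. Hence \eqref{eq:g} and Lemma~\ref{lem:trunc} give
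\[
|g'(1)|+|g''(1)|\le Kp^\gamma\bigl(\eps^4|S|+\eps^{1/4}|\log\eps|^2\bigr)=o(p^\gamma).
\]
By \eqref{eq:scaling}, the smooth function
\[
f(q)=(q/p)^\gamma\Bigl(m(p)+g\bigl((q/p)^{1/(d+5)}\bigr)\Bigr)
\]
touches $m$ from above at $q=p$. It satisfies $f''(p)=(1+o(1))\gamma(\gamma-1)\mu p^{\gamma-2}$.

Fix $\eta\in(0,1)$ and let $\varphi(p)=m(p)-(1-\eta)\mu p^\gamma$. At every large $p$, the continuous function $\varphi$ is touched from above by a function with negative second derivative. So $\varphi$ minus an affine function has no local minimum at large $p$. This means that $\varphi$, and with it $m$, is concave on some half-line.

By Remark~\ref{rem:speed} and Lemma~\ref{lem:limit}, $m'(p)=(\beta+o(1))p^{\gamma-1}$ at points of differentiability. Taking one-sided limits, we obtain
\[
m'(p\pm)=(\beta+o(1))p^{\gamma-1},\qquad\varphi'(p\pm)=(\eta\beta+o(1))p^{\gamma-1}.
\]
Given a small $c$, choose a large $p$ with $m'(p+)\le c\le m'(p-)$. By Remark~\ref{rem:speed}, every point of $(0,c)\setminus\mathcal C$ lies in one of the intervals $[m'(q+),m'(q-)]$, where $q\ge p$ is a corner of $m$. The functions $m'$ and $\varphi'$ have the same jumps, and $\varphi'$ decreases to zero. The total length of these intervals is therefore at most $\varphi'(p-)=(\eta+o(1))c$. Since $\eta$ was arbitrary, the lemma follows.
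\end{proof}

\subsection{A bound for the tail}

In this subsection $\Omega$ may also be a strip. An even function $f$ on $(-L,L)$ with mean $\bar f$ satisfies
\begin{equation}\label{eq:even}
\|f-\bar f\|\le K\|f''\|,\qquad\|f'\|^2\le K\|f\|\,\|f''\| .
\end{equation}
The first bound is Poincar\'e's inequality applied twice. The second follows from the first and the usual interpolation inequality for $f-\bar f$.

We now show that smallness of the rescaled profile implies smallness of $u$ itself a little further out. The proof is a local energy method of the kind used to obtain compact support in higher-order problems \cite{Bernis}.

\begin{lemma}\label{lem:tail}
For all $M\ge1$ and $\rho\in(0,1]$ there are $\delta,K>0$ with the following property. Let $0<\eps\le1$, and let $u\in H$ solve \eqref{eq:weak} with $c\le M\eps$. On a strip, assume that $u$ is even in $x_2$. If $w=\eps^4u(\cdot/\eps)$ satisfies $\int_{|x|>R_0}w^2\le\delta$ for some $R_0\ge1$, then
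\[
|u(x)|\le K\eps^2\qquad\text{for }|x|\ge(R_0+4\rho)/\eps .
\]
\end{lemma}

\begin{proof}
Let $0<r\le1\le R$ and $\ell=\eps/r$, so that $c\le M\ell$. Let $\chi$ be a function of $|x|$ with values in $[0,1]$ that vanishes for $|x|\le R/\eps$ and equals $1$ for $|x|\ge(R+r)/\eps$. We can arrange that $|\nabla\chi|\le K\ell$ and $|D^2\chi|\le K\ell^2$. Write $N^2=\int_{|x|>R/\eps}u^2$. We test \eqref{eq:weak} with $\chi^4u$ and use $sV'(s)\ge V(s)$ and Young's inequality. This gives
\[
\int\chi^4\bigl(|D^2u|^2+V(u)\bigr)\le K\ell^2\|\chi\nabla u\|^2+K\ell^4N^2 .
\]
Integration by parts in the unbounded directions, and \eqref{eq:even} across the strip, give
\[
\|\chi\nabla u\|^2\le KN\|\chi^2D^2u\|+K\ell^2N^2 .
\]
The gradient term can thus be absorbed. In terms of
\[
\E(R):=\eps^{d+4}\int_{|x|>R/\eps}|D^2u|^2+V(u)\ \ge\ \int_{|x|>R}|D^2w|^2+V_\eps(w),
\]
the result reads
\begin{equation}\label{eq:cacc}
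\E(R+r)\le Kr^{-4}\int_{|x|>R}w^2 .
\end{equation}
If $\E(R)\le1$, then \eqref{eq:local} gives $|w|\le K\E(R)^{1/2}$ for $|x|\ge R$. By \eqref{eq:V2} we then have
\begin{equation}\label{eq:iterate}
\E(R+r)\le Kr^{-4}\bigl(\eps^4+\E(R)^{1/2}\bigr)\E(R).
\end{equation}

From now on constants may depend on $\rho$. Let $\E_j=\E(R_0+3\rho-2^{1-j}\rho)$ for $j\ge0$. By \eqref{eq:cacc}, $\E_0\le K\delta$. Suppose that $\E(R_0+3\rho)>\eps^8$. Then \eqref{eq:iterate} gives $\E_{j+1}\le K16^j\E_j^{3/2}$. For small $\delta$ it follows by induction that $\E_j\le256^{-j}\E_0\to0$, a contradiction. Hence $\E(R_0+3\rho)\le\eps^8$. One more application of \eqref{eq:iterate} gives $\E(R_0+4\rho)\le K\eps^{12}$, so $|w|\le K\eps^6$ for $|x|\ge R_0+4\rho$.
\end{proof}

\section{Slow waves on a strip}\label{sec:strip}

In this section $\Omega$ is a strip of width $b=2L$, and $\mu$ and $\beta$ are the constants for $d=1$. All statements and proofs apply to the line as well, with $b=k=1$ and the variable $x_2$ omitted.

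\subsection{Reduction to one dimension}

\begin{lemma}\label{lem:reduction}
All large $p$ are admissible, and the minimizers at such $p$ are even in $x_2$. Let $u$ be any minimizer at $p$, with speed $c$, and let $\eps=c/\sqrt k$. As $p\to\infty$,
\begin{equation}\label{eq:stripspeed}
c=(1+o(1))\,k^{1/4}\beta\,(p/b)^{-1/6}.
\end{equation}
After translation, $k\eps^4u(\cdot/\eps)$ is bounded in $H^2(\Omega)$ and converges to $W(x_1)$ in $H^1\cap L^\infty$.
\end{lemma}

\begin{proof}
Let $q=p/b$ and $\nu=q^{-1/6}$. We first show that
\begin{equation}\label{eq:stripm}
m(p)=(1+o(1))\,bk^{1/4}\mu\,q^{5/6}.
\end{equation}
Convolve a minimizer of $J_1^0$ with $(2\delta)^{-1}\cosh^{-2}(x/\delta)$. The result $w$ is negative, satisfies $|w''|\le K_\delta|w|$, and has all derivatives in $L^2$. Moreover $J_1^0(w)\to\mu$ as $\delta\to0$. Let
\[
\phi(x_1)=\nu^{-4}w(\nu k^{-1/4}x_1),\qquad u=\phi-\tfrac\sigma2x_2^2\phi''\in H .
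\]
For fixed $\delta$ and large $p$ we have $u=(1+O(\nu^2))\phi\le0$. Each derivative of $\phi$ gains a factor $\nu$, and
\[
\pa_{12}u=-\sigma x_2\phi''',\qquad\pa_{22}u+\sigma\pa_{11}u=-\tfrac12\sigma^2x_2^2\phi''''.
\]
By \eqref{eq:Astrip} and \eqref{eq:V3}, $J_p(u)\le(1+o(1))bk^{1/4}q^{5/6}J_1^0(w)$. This proves the upper bound in \eqref{eq:stripm}.

Conversely, suppose that $J_p(u)\le Kp^{5/6}$. Let $\bar u(x_1)$ be the mean of $u$ over the cross-section, and let $y(s)=\bar u(k^{1/4}s)$. We have $B(u)\ge\kappa p^{7/6}$, while Poincar\'e's inequality gives
\begin{equation}\label{eq:Bmean}
0\le B(u)-b\int_\R(\bar u')^2\le K\|\pa_{12}u\|^2\le Kp^{5/6}.
\end{equation}
By \eqref{eq:Astrip} and Jensen's inequality it follows that $J_p(u)\ge(1-o(1))\,bk^{1/4}J_q^\R(y)$, where $J_q^\R$ is the functional on the line. Lemma~\ref{lem:limit} now gives \eqref{eq:stripm}.

We turn to admissibility. Clearly $m(p)<c_*p$ for large $p$. Suppose that $m(p)=m(p-t)+m(t)$ with $0<t\le p/2$, along a sequence $p\to\infty$. By \eqref{eq:stripm}, $t/p\to0$. By \eqref{eq:mono},
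\[
m(t)\le\bigl(1-(1-t/p)^2\bigr)m(p)\le Ktp^{-1/6}.
\]
On the other hand, Lemma~\ref{lem:basic} and \eqref{eq:stripm} give $m(t)\ge\kappa t(1+t)^{-1/6}$ for all $t>0$. Hence $1+t\ge\kappa p$, which is a contradiction.

Now let $u$ be a minimizer. Then $J_q^\R(y)\le(\mu+o(1))q^{5/6}$. By Lemmas~\ref{lem:obstacle} and~\ref{lem:limit}, we have $\nu^4y(\cdot/\nu)\to\beta^{-4}W(\beta\,\cdot)$ in $H^1(\R)$ after translation. Together with \eqref{eq:Bmean} this gives \eqref{eq:stripspeed}, and then $k\eps^4\bar u(\cdot/\eps)\to W$ in $L^2$.

Split $u=u_{\rm e}+u_{\rm o}$ into its even and odd parts in $x_2$. The forms $A$ and $B$ split accordingly, and $C(u_{\rm e})\le C(u)$ by convexity. We have $B(u_{\rm o})\le KA(u_{\rm o})$ by Poincar\'e's inequality, and $B(u_{\rm e})\ge\frac12B(u)$ by \eqref{eq:Bmean}. Hence
\[
0\le J_p(u_{\rm e})-J_p(u)\le\frac{p^2B(u_{\rm o})}{2B(u)B(u_{\rm e})}-\frac12A(u_{\rm o})\le\Bigl(Kc^2-\frac12\Bigr)A(u_{\rm o}),
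\]
so $u_{\rm o}=0$ for large $p$.

Finally, \eqref{eq:even} gives $\|u-\bar u\|^2\le KA(u)\le K\eps^{-5}$. Therefore $k\eps^4u(\cdot/\eps)$ converges to $W$ in $L^2(\Omega)$, and its second derivatives are bounded in $L^2$. Interpolation completes the proof.
\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{lem:unique}
For all large $p$, the minimizer at $p$ is unique up to translation.
\end{lemma}

\begin{proof}
Suppose that, along a sequence $p\to\infty$, there are minimizers $u$ and $\tilde u$ that are not translates of each other. Their speeds satisfy $\tilde c/c\to1$ by \eqref{eq:stripspeed}. With $\eps=c/\sqrt k$, set $w=k\eps^4u(\cdot/\eps)$ and $\tilde w=k\eps^4\tilde u(\cdot/\eps)$. By Lemma~\ref{lem:reduction} we may assume that both converge to $W$. The function $s\mapsto\int W(x+s)W'(x)\,dx$ changes sign at $s=0$. After translating $\tilde w$ by $o(1)$, we may therefore assume that
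\[
\phi:=\frac{w-\tilde w}{\|w-\tilde w\|}\qquad\text{satisfies}\qquad\int_\Omega\phi\,W'=0 .
\]

In the new variables, \eqref{eq:Astrip} becomes the quadratic form
\[
a_\eps(\psi,\psi)=\|\pa_{11}\psi\|^2+\frac{2(1-\sigma)}{k\eps^2}\|\pa_{12}\psi\|^2+\frac1k\|\eps^{-2}\pa_{22}\psi+\sigma\pa_{11}\psi\|^2 .
\]
Subtracting the equations for $w$ and $\tilde w$, we obtain
\begin{equation}\label{eq:difference}
a_\eps(\phi,\psi)-\int\pa_1\phi\,\pa_1\psi+\int F\phi\psi=\theta\int\pa_1\tilde w\,\pa_1\psi\qquad\text{for all }\psi\in H .
\end{equation}
Here
\[
F=\frac1{k\eps^4}\int_0^1\exp\Bigl(\frac{tw+(1-t)\tilde w}{k\eps^4}\Bigr)dt>0,
\]
and, because the momenta are equal and so $\tilde c/c=B(w)/B(\tilde w)$,
\begin{equation}\label{eq:thetadef}
\theta=\frac{1-\tilde c^2/c^2}{\|w-\tilde w\|}=-\frac{B(w)+B(\tilde w)}{B(\tilde w)^2}\int\pa_1(w+\tilde w)\,\pa_1\phi .
\end{equation}
An integration by parts shows that $\theta$ is bounded. Since $W<0$ on $(-T,T)$, we have $F\to0$ uniformly on $|x_1|\le T'$ for every $T'<T$. Lemma~\ref{lem:tail} with $R_0=T$, applied to $u$ and to $\tilde u$, shows that $F\to\infty$ uniformly on $|x_1|\ge T'$ for every $T'>T$.

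Taking $\psi=\phi$ in \eqref{eq:difference} gives $a_\eps(\phi,\phi)+\int F\phi^2\le\|\pa_{11}\phi\|+K$, so the left side is bounded. Hence $\phi$ is bounded in $H^2$, $\|\pa_{22}\phi\|\to0$, and $\int_{|x_1|>T'}\phi^2\to0$ for every $T'>T$. Along a subsequence, $\phi$ therefore converges weakly in $H^2$ and strongly in $L^2$ to some $\Phi\ne0$, and $\theta\to\theta_0$. By \eqref{eq:even}, $\Phi$ depends only on $x_1$. It vanishes for $|x_1|\ge T$, so $\Phi=\Phi'=0$ at $\pm T$.

For $\zeta\in C_c^\infty(-T,T)$ we take $\psi=\zeta-\frac\sigma2\eps^2x_2^2\zeta''$ in \eqref{eq:difference}. Then $\eps^{-1}\pa_{12}\psi$ and $\eps^{-2}\pa_{22}\psi+\sigma\pa_{11}\psi$ tend to zero in $L^2$. Passing to the limit in \eqref{eq:difference} and \eqref{eq:thetadef}, we find
\begin{equation}\label{eq:linear}
\Phi''''+\Phi''=-\theta_0W''\ \text{ on }(-T,T),\qquad\theta_0\int(W')^2=-4\int W'\Phi',\qquad\int\Phi W'=0 .
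\end{equation}

The even function $\Psi=xW'-4W$ satisfies $\Psi''''+\Psi''=-2W''$ on $(-T,T)$, and $\Psi=\Psi'=0$ at $\pm T$. So $\Phi-\frac12\theta_0\Psi$ is a combination of $1$, $x$, $\cos x$ and $\sin x$ with double zeros at $\pm T$. Its even part vanishes because $\sin T\ne0$. Its odd part is a multiple of $W'$, and vanishes by the last condition in \eqref{eq:linear}. Thus $\Phi=\frac12\theta_0\Psi$. Since $\int W'\Psi'=-\frac72\int(W')^2$, the middle condition in \eqref{eq:linear} reads $\theta_0=7\theta_0$. Hence $\theta_0=0$ and $\Phi=0$, a contradiction.
\end{proof}

\section{Results}\label{sec:results}

We can now prove the theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Part (a) follows from Lemmas~\ref{lem:stable} and~\ref{lem:plane}. For $d=2$ we have $\gamma=\frac67$, so Lemma~\ref{lem:plane} also gives the statements on $c$ and $m(p)/p$ in (b). In particular $c<\sqrt2$, and the profiles decay exponentially by Appendix~\ref{app:decay}. Part (c) is Lemma~\ref{lem:density}.
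\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strip}]
(a) By Lemma~\ref{lem:basic} there is a smallest $p>0$ with $m(p)=sp$, and $m(q)>sq$ for $0<q<p$. Hence $p$ is admissible and Lemma~\ref{lem:stable} applies. (This way of selecting the momentum is close in spirit to \cite{BF}.) Letting $q\uparrow p$ in \eqref{eq:touch} gives $c\le s<c_*$ for every minimizer $u$, so Appendix~\ref{app:decay} applies. Testing \eqref{eq:weak} with $u$ gives
\[
cp=A(u)+\int uV'(u)>\tfrac12A(u)+C(u)=m(p)-\tfrac12cp,
\]
that is, $c>\frac23s$. The statement about the line follows from Lemma~\ref{lem:line}.

(b) By Lemmas~\ref{lem:reduction} and~\ref{lem:unique} there is a $p_0$ such that, for all $p\ge p_0$, the momentum $p$ is admissible and $\M_p$ consists of the translates of one wave. Let $c(p)$ be its speed. If $p_n\to p$, then elements of $\M_{p_n}$ form a minimizing sequence at $p$. So $c(p)$ is continuous by Lemma~\ref{lem:stable}. It is positive, and it tends to zero as $p\to\infty$ by \eqref{eq:stripspeed}. It therefore takes every value in $(0,c_0)$, where $c_0=c(p_0)$, and $c(p)\to0$ only if $p\to\infty$. Stability follows from Lemma~\ref{lem:stable}, decay from Appendix~\ref{app:decay}, and convergence to $W$ from Lemma~\ref{lem:reduction}.
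\end{proof}

The same estimates give a three-dimensional version of Theorem~\ref{thm:plane}. They also show that slow stable waves on $\R^d$ have amplitude of order $c^{-4}$ and diameter of order $c^{-1}$.

\begin{theorem}\label{thm:more}
\begin{enumerate}
\item[(a)] Theorem~\ref{thm:plane} holds on $\R^3$, with $\frac78$ in place of $\frac67$.
\item[(b)] Let $\Omega=\R^d$ with $d\le3$, and let $u_n$ be minimizers at $p_n\to\infty$, with speeds $c_n$. Then $c_n\sim\beta p_n^{-1/(d+5)}$. After translating and passing to a subsequence, $c_n^4u_n(\cdot/c_n)$ converges in $H^1\cap L^\infty$ to a nonzero, compactly supported function $y\le0$ with
\[
\Delta^2y+\pa_1^2y=1\qquad\text{on }\{y<0\}.
\]
Moreover, there are constants $R$ and $K$ such that $|u_n|\le Kc_n^2$ for $|x|\ge R/c_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) has the same proof as Theorem~\ref{thm:plane}. In (b), Lemma~\ref{lem:limit} gives the asymptotics of $c_n$, and the convergence of $w_n$ to a minimizer $w$ of $J_1^0$. We set $y=\beta^4w(\cdot/\beta)$. The equation for $y$ is the Euler--Lagrange equation of $J_1^0$. Since $w_n\to w$ in $L^2$, Lemma~\ref{lem:tail} applies with $\rho=1$ and a radius $R_0$ independent of $n$. This gives the bound on $u_n$, and shows that $w$ vanishes for $|x|\ge R_0+4$.
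\end{proof}

\appendix

\section{Exponential decay}\label{app:decay}

\begin{lemma}
If $u\in H$ solves \eqref{eq:weak} with $0<c<c_*$, then $|u(x)|\le Ke^{-\delta|x|}$ for some $\delta>0$.
\end{lemma}

\begin{proof}
Let $a_c(f,\psi)=a(f,\psi)-c^2\int\pa_1f\,\pa_1\psi+\int f\psi$. By \eqref{eq:cstar} we have $a_c(f,f)\ge\kappa\|f\|_{H^2}^2$. Let $\langle x\rangle=(1+|x|^2)^{1/2}$, and consider the bounded weight
\[
\chi=\exp\Bigl(\frac{\delta\langle x\rangle}{1+\langle x\rangle/n}\Bigr),\qquad0<\delta\le1 .
\]
It satisfies $|\nabla\chi|+|D^2\chi|\le K\delta\chi$ uniformly in $n$. By the product rule and \eqref{eq:weak},
\[
\kappa\|\chi u\|_{H^2}^2\le a_c(u,\chi^2u)+K\delta\|\chi u\|_{H^2}^2=-\int\chi^2uV(u)+K\delta\|\chi u\|_{H^2}^2 .
\]
Since $u\to0$ at infinity, $|uV(u)|\le\frac\kappa2u^2$ outside a bounded set. For small $\delta$ it follows that $\|\chi u\|_{H^2}$, and hence $\|\chi u\|_\infty$, is bounded as $n\to\infty$.
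\end{proof}

\section{The critical speed on the line}\label{app:sonic}

The next lemma was used in the proof of Lemma~\ref{lem:line}. Its proof is a normal form computation for the $1:1$ resonance (cf.~\cite{IP}), which we carry out directly.

\begin{lemma}
The only solution $u\in H^2(\R)$ of $u''''+2u''+e^u-1=0$ is $u=0$.
\end{lemma}

\begin{proof}
By the equation, $u\in H^4$. Set
\[
r=u',\qquad y=u''+u,\qquad Y=y+\tfrac16(u^2+2r^2),\qquad Z=y'-\tfrac13ur .
\]
The functions $u,r,Y,Z$ belong to $L^2$ and tend to zero at infinity. We have $y''+y=-V(u)$. Differentiation along the solution therefore acts on polynomials in $(u,r,Y,Z)$ as $D_0+D_1+O(u^4)\pa_Z$, where
\[
D_0=r\pa_u-u\pa_r+Z\pa_Y-Y\pa_Z,\qquad D_1=y\pa_r+\tfrac23ry\,\pa_Y-\bigl(\tfrac13uy+\tfrac16u^3\bigr)\pa_Z,
\]
and $y=Y-\frac16(u^2+2r^2)$. Give $u,r$ weight one and $Y,Z$ weight two. Then $D_1$ raises the weight by one. The operator $D_0$ preserves the weight and generates the simultaneous rotation of the planes $(u,r)$ and $(Y,Z)$. A polynomial lies in the range of $D_0$ if its average over this rotation vanishes, as it does for every monomial of odd degree.

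For $N_4=Y^2+Z^2+\frac5{72}(u^2+r^2)^2$ we compute
\[
D_1N_4=\tfrac1{18}\bigl(u^2rY-3r^3Y-4u^3Z+4ur^2Z\bigr)+\text{monomials of odd degree}.
\]
The averages of $u^2rY$, $r^3Y$, $u^3Z$ and $ur^2Z$ are $1$, $3$, $-3$ and $-1$ times $\frac18(u^2+r^2)(rY-uZ)$. So $D_1N_4$ has average zero, and there is a polynomial $N_5$ of weight five with $D_0N_5=-D_1N_4$. The polynomial $D_1N_5$ has weight six. Choose a cubic form $N_6(Y,Z)$ such that $D_0N_6$ cancels the part of $D_1N_5$ that depends only on $(Y,Z)$.

Let $N=N_4+N_5+N_6$, and write $s=|u|+|r|$ and $t=|Y|+|Z|$. Near the origin $N$ is comparable to $s^4+t^2$. For large $x$ we obtain
\[
|N'|\le K\bigl(s^6+s^4t+s^2t^2+st^3\bigr)\le K(s^2+t^2)N .
\]
Since $s^2+t^2$ is integrable and $N\to0$, Gr\"onwall's inequality shows that $N=0$ for large $x$. Hence $u=0$.
\end{proof}

\end{document}
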